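# Beyond NP-hardness for monadic second-order formulae over succinct graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is known that every monadic second-order (MSO) property that is nontrivial on graphs of bounded cliquewidth is NP-hard or coNP-hard on succinct graphs. We determine when this bound is tight. Unless the polynomial hierarchy collapses, the problem on bounded cliquewidth is in NP exactly when the property is existential, up to congruence conditions on the number of vertices. A similar characterization holds at every level of the Boolean hierarchy.

We then raise the bound to PSPACE for every MSO property that is not Hanf-local on some class of bounded pathwidth. For bounded degree and pathwidth, this yields a dichotomy between first-order definability and PSPACE-completeness. Two examples mark its limits.

## 1. Introduction

This paper concerns the cost of evaluating a fixed MSO sentence $\phi$ on a graph given by a Boolean circuit for its adjacency relation. The problem is called Succinct-$\phi$. Gamard, Goubault-Larrecq, Guillon, Ohlmann, Perrot and Theyssier [GGG+26] proved that it is NP-hard or coNP-hard whenever $\phi$ is *cw-nontrivial*, that is, has infinitely many models and infinitely many countermodels of bounded cliquewidth.

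This bound is attained by "there is a loop", but it is far from the truth for connectivity. Our first result says exactly when it is attained. Call a condition *existential* if it asks for one of finitely many induced subgraphs, where the list may depend on the number of vertices modulo a constant.

**Theorem A.** *Let $\phi$ be cw-nontrivial and $k$ large enough. On graphs of cliquewidth at most $k$, Succinct-$\phi$ is NP-complete if $\phi$ is existential on all large such graphs, and coNP-complete if $\neg\phi$ is. In every other case, both unambiguous SAT and its complement reduce to it.*

*More generally, unless the polynomial hierarchy collapses, the problem is in the $j$-th level of the Boolean hierarchy if and only if $\phi$ agrees, on all large such graphs, with an exclusive-or of $j$ existential conditions.*

Our second result gives a much higher bound. A property is *Hanf-local* if it is determined by the multiset of balls of some fixed radius. Refuting Hanf-locality is the standard way of proving that a property is not first-order (FO). When the witnesses have bounded pathwidth, this also proves PSPACE-hardness.

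**Theorem B.** *If an MSO sentence $\phi$ is not Hanf-local on some class of bounded pathwidth, then Succinct-$\phi$ is PSPACE-hard.*

For instance, comparing one long cycle with two shows that connectivity and bipartiteness are PSPACE-hard. Comparing a cylindrical ladder with a Möbius ladder does the same for planarity. The theorem assumes no bound on degrees. With such a bound, it becomes a dichotomy.

**Theorem C.** *Let $\phi$ be an MSO sentence. Either $\phi$ is FO-definable on every class of bounded degree and pathwidth, or Succinct-$\phi$ is PSPACE-complete on some such class.*

In the first case the problem lies in the Boolean closure of $\Sigma_2^P$ on each of these classes. One would like Theorems B and C to hold for bounded cliquewidth. Under standard assumptions they do not: both fail for binary trees, and Theorem C fails for bounded pathwidth without the degree bound.

**Earlier work.** The theorem of [GGG+26] has been extended to uniform automata networks [GP24], to logspace reductions [GP25], and to binary structures under an MSO promise [GGP26]. None of these lower bounds goes beyond NP and coNP, and [GGP26] asks for a finer understanding of the complexity. PSPACE-hardness was known for individual problems, including connectivity and planarity [BLT92].

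Theorem A has precursors for regular leaf languages: the characterization of NP by Borchert, Kuske and Stephan [BKS99], and Glaßer's gap theorem involving NP and coUP [Gla04].

Theorems B and C draw on several existing ideas. Benedikt and Segoufin [BS09] characterize FO on trees using invariance under swaps. Bojańczyk [Boj21] characterizes separator logic on bounded pathwidth by aperiodicity. Lampis [Lam23] rewires path decompositions for FO model checking. Switching edges between isomorphic neighbourhoods is used to prove locality in [AMSS12].

**Contents.** Section 2 gives the definitions, and Section 3 the formal statements and an outline. Section 4 deals with the Boolean hierarchy. Sections 5–7 prove Theorems B and C. Section 8 contains the counterexamples, and Section 9 lists open questions.

## 2. Definitions

We fix an MSO sentence $\phi$ of quantifier rank $q$.

**Succinct graphs.** Graphs are directed and may have loops. Distance, degree and pathwidth refer to the underlying undirected graph. A succinct representation consists of a number $N$ in binary and a circuit computing the edge relation on $\{0,\dots,N-1\}$. Succinct-$\phi$ *on a class* is the promise problem whose inputs represent graphs of that class. Reductions are deterministic, polynomial-time and many-one.

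**Clique decompositions.** As in [GGG+26], a decomposition is a term that builds a $k$-coloured graph from single vertices by recolourings and joins. Let $\mathrm{CW}_k$ be the class of graphs so obtained. We allow the empty graph as a leaf, so that deleting vertices from a decomposition gives a decomposition of an induced subgraph.

A *marked* decomposition $Y$ has one placeholder leaf. We write $XY$ for the result of plugging $X$ into it, and $|Y|$ for its number of vertices. By compositionality, $Y$ acts on the finite set of rank-$q$ MSO types of $k$-coloured graphs. It also acts on colours. We call $Y$ *idempotent* if both maps are idempotent. We use the following fact [GGG+26, Proposition 6.2].

**(F1)** If $Y$ is idempotent, adjacency between two vertices of $XY^mZ$ is determined by their places in their factors, the order of these factors, and whether the factors are equal, consecutive or neither.

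**Levels.** An *existential condition* is a finite disjunction of statements "$|G|\equiv a \pmod p$ and $G$ has an induced subgraph isomorphic to $F$". We say that $\phi$ has *level at most $j$* on a class if there are $j$ existential conditions such that, with finitely many exceptions, a graph of the class satisfies $\phi$ exactly when it satisfies an odd number of them.

The class $\mathrm{BH}_j$ consists of the symmetric differences of $j$ languages of NP. Thus $\mathrm{BH}_1=\mathrm{NP}$ and $\mathrm{BH}_2=\mathrm{DP}$.

**Locality.** The *$r$-neighbourhood* of a tuple is the subgraph induced by the vertices at distance at most $r$ from it. The *$r$-ball* of a vertex is its $r$-neighbourhood, rooted at that vertex. The sentence $\phi$ is *Hanf-local* on a class if, for some $r$, it agrees on any two graphs of the class related by a bijection that preserves isomorphism types of $r$-balls.

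**Boundaries and contexts.** A *boundary* of a graph $G$ is a finite set $B$ of named vertices. The other vertices are *inner*. The *width* of $G$ is the least possible maximum bag size in a path decomposition of $G-B$.

A *context* is a graph $C$ with a map $B\to V(C)$, not necessarily injective. The graph $C[G]$ is obtained from the disjoint union $C\sqcup G$ by identifying each vertex of $B$ with its image. Write $G\equiv_B H$, or simply $G\equiv H$, if $\phi$ agrees on $C[G]$ and $C[H]$ for every context $C$. This relation is preserved when a context is applied to all or part of the boundary, and vertices of that context may be added to the boundary.

Let $G\oplus_B H$ denote gluing along $B$, and let $t\cdot G$ denote $t$ copies of $G$ glued along $B$.

**(F2)** For fixed $B$, the relation $\equiv_B$ has finitely many classes, and $t\cdot G\equiv_B(t+1)\cdot G$ for all large $t$.

Indeed, by compositionality the class of $G$ is determined by the subgraph induced on $B$ and the rank-$q$ type of $G-B$, coloured by adjacency to $B$. The type of a disjoint union of $t$ copies of a coloured graph is eventually constant in $t$ [GGG+26, Lemma 4.2].

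To *open* $G$ at a finite set $Q$, remove some edges inside $Q$, replace each vertex of $Q$ by finitely many boundary vertices, and distribute its remaining edge-ends among them. If $G'$ is the result, then $G=C[G']$ for a context $C$ with vertex set $Q$.

**Tubes.** A *tube* is a graph whose boundary consists of three disjoint tuples $P,L,R$ with $|L|=|R|$. The product $TU$ identifies the two copies of $P$, and identifies the tuple $R$ of $T$ with the tuple $L$ of $U$. The *ring* $T^\circ$ is obtained by identifying $L$ with $R$, and has boundary $P$. A tube is *idempotent* if $TT\equiv T$, and *free* if no edge meets $P$.

Let $T\parallel T$ consist of two copies of $T$ sharing $P$, with boundary $P,L_1,R_1,L_2,R_2$. Let $T\times T$ be the same graph with the names $R_1$ and $R_2$ exchanged. We say that $\phi$ *detects* $T$ if $T$ is idempotent and $T\parallel T\not\equiv T\times T$.

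If $T$ is idempotent and not detected, then crossing its two copies in $TUT$ gives, for every tube $U$ with the same boundary,
$$TUT\equiv T\oplus_P(TU)^\circ. \tag{1}$$

## 3. Statement of the main results and proof outline

We reduce from the following promise problem.

> $\mathrm{Even}_j$
>
> *Input:* propositional formulae $S_1,\dots,S_j$.
>
> *Promise:* for some $0\le i\le j$, each of $S_1,\dots,S_i$ has exactly one satisfying assignment, and the others have none.
>
> *Output:* is $i$ even?

In particular, $\mathrm{Even}_1$ is the complement of unambiguous SAT.

**Theorem 3.1.** *Let $j,k\ge1$. If $\phi$ has level at most $j$ on $\mathrm{CW}_k$, then Succinct-$\phi$ on $\mathrm{CW}_k$ is in $\mathrm{BH}_j$. Otherwise $\mathrm{Even}_j$ reduces to it, and it is not in $\mathrm{BH}_j$ unless the polynomial hierarchy collapses.*

Theorem A follows by applying this to $\phi$ and $\neg\phi$, once we check NP-hardness at level 1. Let $\Omega$ be the saturating graph of [GGG+26, Proposition 4.1], so that $\phi$ takes the same value on all graphs $G\sqcup\Omega$. Take $k$ large enough to witness cw-nontriviality and to have $\Omega\in\mathrm{CW}_k$. Adding a suitable positive number of copies of $\Omega$ to a large model preserves an existential condition. So $\Omega\models\phi$, and [GGG+26, Proposition 6.1] gives NP-hardness on $\mathrm{CW}_k$.

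**Theorem 3.2.**

1. *If $\phi$ is not Hanf-local on some class of bounded pathwidth, then Succinct-$\phi$ is PSPACE-complete on some class of bounded pathwidth.*
2. *If $\phi$ is not FO-definable on some class of bounded degree and pathwidth, then Succinct-$\phi$ is PSPACE-complete on some class of bounded degree and pathwidth.*

The upper bounds are standard. Existential conditions are in NP on succinct graphs. MSO properties of explicit graphs of bounded treewidth are decidable in logarithmic space [EJT10], which gives polynomial space on succinct graphs. On bounded degree, every FO sentence is a Boolean combination of $\exists^*\forall^*$ sentences by Hanf's theorem [Lib04]. This gives the bound stated after Theorem C.

**Proof outline.** For Theorem 3.1, we consider chains of induced subgraphs along which $\phi$ alternates. A long chain yields a reduction, and so does a sensitivity of $\phi$ to holes in a periodic decomposition. If neither occurs, all chains can be shrunk to bounded size, and they supply the existential conditions.

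For Theorem 3.2, we ask whether $\phi$ detects a tube. If it does, copies of that tube simulate permutation branching programs (Section 5). If it does not, we prove that two distant tuples with isomorphic neighbourhoods are interchangeable (Section 6). Given $G$ and $H$ with the same balls, this lets us rebuild $H$ from rings split off $G$. Each graph is then equivalent to the other plus a remainder, and (F2) eliminates the remainders (Section 7).

Each of Sections 4–7 proves one proposition. Theorem 3.1 follows from Proposition 4.1, and Theorem 3.2 from Propositions 5.1 and 7.1.

## 4. A reduction from $\mathrm{Even}_j$ to Succinct-$\phi$

**Proposition 4.1.** *If $\phi$ does not have level at most $j$ on $\mathrm{CW}_k$, then $\mathrm{Even}_j$ reduces to Succinct-$\phi$ on $\mathrm{CW}_k$. Moreover, $\mathrm{Even}_j$ is not in $\mathrm{BH}_j$ unless the polynomial hierarchy collapses.*

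All decompositions in this section use $k$ colours. Call $\phi$ *fragile* if it disagrees on two graphs $XYZ$ and $XYY'YZ$, where:

- $Y$ is idempotent and has at least one vertex;
- $Y'$ is obtained by deleting vertices from some power $Y^s$, $s\ge1$;
- $|Y|$ divides $|Y'|$.

**Lemma 4.2.** *If $\phi$ is fragile, then $\mathrm{Even}_j$ reduces to Succinct-$\phi$ on $\mathrm{CW}_k$ for every $j$.*

*Proof.* We construct a graph with the type of $XYZ$ when the number of satisfiable formulae is even, and with the type of $XYY'YZ$ otherwise. This suffices, because prepending a uniquely satisfiable formula reverses the parity. By appending an unsatisfiable formula, we may assume that $j$ is even.

Write $|Y'|=u|Y|$. Start from a graph $XY^mZ$ whose copies of $Y$ are arranged in groups, with one extra copy between successive groups and at both ends. For each odd $i$ and each assignment $y$ of $S_i$, there is a group $(i,y)$ of $u$ copies. For each assignment $z$ of $S_{i+1}$, there is also a group $(i,y,z)$ of $s-u$ copies. Groups may be empty. Modify this graph as follows.

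- If $y$ satisfies $S_i$, use the vertices of group $(i,y)$ to form $Y'$ in its place.
- If in addition $z$ satisfies $S_{i+1}$, remove group $(i,y,z)$ from the product, and use its vertices to complete this $Y'$ to $Y^s$.

The vertex set is unchanged. Under the promise, exactly one uncompleted $Y'$ remains if the number of satisfiable formulae is odd, and none otherwise. By idempotence, the graph has the required type.

It is also an induced subgraph of some $XY^{m'}Z$, so it lies in $\mathrm{CW}_k$. The place of a vertex, and the number of factors occupied by a given group, are found by evaluating at most two formulae. By (F1), adjacency is computable in polynomial time, which gives the circuit. ∎

Assume from now on that $\phi$ is not fragile. A *layered* decomposition $Y$ has its vertices labelled by $0,\dots,j$, and $Y_\ell$ is its restriction to labels at most $\ell$.

Call a tuple of types $(t_0,\dots,t_j)$ *pumpable* if there is a layered marked $Y$ such that $|Y_0|>0$ and each $Y_\ell$ fixes $t_\ell$. Choose one such $Y$ for each pumpable tuple. After taking a power, every $Y_\ell$ is idempotent. Let $p$ be a positive common multiple of the finitely many numbers $|Y_0|$. Let $n_0=2^\tau$, where $\tau$ is the total number of $(j+1)$-tuples of types.

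A *chain* is a sequence of induced subgraphs $G_0\subseteq\dots\subseteq G_i$ in $\mathrm{CW}_k$ such that $|G_0|\ge n_0$, all sizes are congruent modulo $p$, and $G_\ell\models\phi$ exactly when $\ell$ is even.

**Lemma 4.3.** *If there is a chain with $j+1$ terms, then $\mathrm{Even}_j$ reduces to Succinct-$\phi$ on $\mathrm{CW}_k$.*

*Proof.* Layer a decomposition of $G_j$ according to the chain. Descend from the root, always choosing a child with the most vertices of $G_0$. We meet at least $\tau+1$ nodes with different numbers of such vertices, and two of them have the same tuple of types. Hence we can write $G_\ell=X_\ell Z_\ell$, where the tuple of types of the $X_\ell$ is pumpable. With the $Y$ chosen for this tuple, put
$$K_\ell(m)=X_\ell\,Y_\ell^{p}\,Y_0^{m}\,Y_\ell^{p}\,Z_\ell\qquad(m\ge1).$$

The type of $K_\ell(m)$ does not depend on $m$. Taking $m=|Y_\ell|$ and using non-fragility, we see that $\phi$ agrees on $K_\ell(m)$ and $X_\ell Y_\ell Z_\ell$, which has the type of $G_\ell$. Moreover, $K_\ell(m)$ extends $K_{\ell-1}(m)$ by a fixed number of vertices that is divisible by $p$. Write this number as $u_\ell|Y_0|$.

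Start from $K_0(m)$, with a group of $u_\ell$ middle copies of $Y_0$ for each $\ell\ge1$ and each assignment of $S_\ell$. Separate the groups as before. If the assignment satisfies $S_\ell$, remove its group from the product and use these vertices for the extension from $K_{\ell-1}$ to $K_\ell$.

When $i$ formulae are satisfiable, the result is $K_i(m')$ for some $m'\ge1$. Adjacency is computed by applying (F1) in $K_j(m')$. ∎

**Lemma 4.4.** *If there is no chain with $j+1$ terms, then $\phi$ has level at most $j$ on $\mathrm{CW}_k$.*

*Proof.* We first show that a chain whose last graph is large enough remains a chain after deleting some nonempty set of vertices.

Descending along larger children writes its layered decomposition as a long product of nonempty factors. By Ramsey's theorem, after regrouping there are $n_0+3$ consecutive marked factors with the following property: for each $\ell$, their restrictions to labels at most $\ell$ induce the same idempotent maps and have sizes divisible by $p$.

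Fix $n_0$ vertices of $G_0$. One of these factors, other than the first and the last, contains none of them. Delete its vertices. All sizes are unchanged modulo $p$, and all truth values are unchanged by non-fragility, applied with $|Y'|=0$.

Thus every chain can be shrunk to one whose last graph has size at most a constant $b$. For $1\le i\le j$, let $\theta_i$ say that $G$ contains a chain of $i$ induced subgraphs whose sizes are at most $b$ and congruent to $|G|$ modulo $p$. This is an existential condition.

Let $G\in\mathrm{CW}_k$ have at least $n_0$ vertices. Let $h\le j$ be the largest number of terms of a chain in $G$ with sizes congruent to $|G|$, with $h=0$ if there is none. Then exactly $\theta_1,\dots,\theta_h$ hold. Finally, $G\models\phi$ if and only if $h$ is odd, since otherwise $G$ could be appended to a longest chain. ∎

The last lemma is a version of Kadin's theorem [Kad88] for unambiguous formulae. Its conclusion implies that the polynomial hierarchy collapses [Yap83].

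**Lemma 4.5.** *If $\mathrm{Even}_j$ is in $\mathrm{BH}_j$, then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.*

*Proof.* Let $h$ count how many of the $j$ NP languages contain the input. Each condition $h\ge i$ is in NP. Let $U$ and $V$ be the sets of unsatisfiable and of uniquely satisfiable formulae of length at most $n$.

Fix any distributions on $U$ and $V$. Let $\mu_i$ be the law of a tuple with independent entries, the first $i$ drawn from $V$ and the rest from $U$. Under $\mu_i$ we have $h\equiv i+1\pmod2$, so
$$a_i:=\mu_i(h\ge i+1)=\mu_i(h\ge i).$$
Since $a_0=1$ and $a_j=0$, some $i$ satisfies $\mu_{i-1}(h\ge i)-\mu_i(h\ge i)\ge1/j$. Fixing all entries except the $i$-th gives a nondeterministic test of polynomial size whose acceptance probability on $U$ exceeds that on $V$ by at least $1/j$.

By the minimax theorem, one distribution on such tests has this advantage for every pair in $U\times V$. Sample polynomially many tests and accept if sufficiently many of them accept. By Chernoff's bound, some sample yields a nondeterministic circuit that accepts all of $U$ and rejects all of $V$.

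The Valiant–Vazirani reduction [VV86], run with polynomially many suitably fixed seeds, maps each formula of a given length to a list of formulae. All are unsatisfiable if the original is, and otherwise at least one is uniquely satisfiable. Requiring our circuit to accept the whole list puts UNSAT in NP/poly. ∎

## 5. A reduction from PSPACE to Succinct-$\phi$

**Proposition 5.1.** *If $\phi$ detects a tube $T$, then Succinct-$\phi$ is PSPACE-hard on a class of bounded pathwidth. If $T$ is free, the class also has bounded degree.*

We use the following form of Barrington's theorem [Bar89], due to Cai and Furst [CF91]. For each language $A$ in PSPACE there is a polynomial-time function $g(x,i)\in S_5$, defined for $0\le i<2^{\mathrm{poly}(|x|)}$, whose ordered product is a fixed 5-cycle if $x\in A$ and the identity otherwise.

*Proof.* Let $C$ be a context distinguishing $T\parallel T$ from $T\times T$. Given $w\ge5$ and $g_1,\dots,g_\ell\in S_w$, build a graph as follows.

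1. Take tuples $L_{i,a}$ for $0\le i\le\ell$ and $1\le a\le w$.
2. Put a copy of $T$ from $L_{i-1,a}$ to $L_{i,g_i(a)}$, all copies sharing $P$.
3. Identify $L_{\ell,a}$ with $L_{0,a}$ for $a\ge3$.
4. Apply $C$, with $L_a=L_{0,a}$ and $R_a=L_{\ell,a}$ for $a=1,2$.

Let $g$ be the composite of the $g_i$. The copies of $T$ form two long tubes and $c$ rings, where $c$ is the number of cycles of $g$ avoiding $\{1,2\}$. The long tubes are parallel ($\varepsilon=0$) if 1 and 2 lie in different cycles, and crossed ($\varepsilon=1$) otherwise. By idempotence, the truth value of $\phi$ is a function $f(\varepsilon,c)$, independent of $w$ and $\ell$. We have $f(0,0)\ne f(1,0)$.

If $f$ depended only on the parity of $\varepsilon+c$, then $f(0,c)$ would alternate with $c$, contradicting (F2). So two pairs $(\varepsilon,c)$ with the same parity of $\varepsilon+c$ give different values. Fix $w$ large enough to realize them by permutations $h,h'\in S_w$. A permutation realizing $(\varepsilon,c)$ has $c+2-\varepsilon$ cycles, so $h$ and $h'$ have the same sign. Hence $h'$ is the product of $h$ and some 5-cycles.

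On input $x$, take the sequence consisting of $h$ followed by a conjugate of the Cai–Furst sequence for each of these 5-cycles. Its product is $h'$ if $x\in A$, and $h$ otherwise. Since PSPACE is closed under complement, it does not matter which of the two gives a model.

Apart from a fixed finite set, the vertices are indexed by a layer number and a place in that layer, and adjacency is computable in polynomial time. Take bags consisting of one layer of tubes, the context, and all tuples $L_{0,a}$. They form a path decomposition of bounded width. If $T$ is free, the degrees are bounded as well. ∎

## 6. Exchanging tuples with isomorphic neighbourhoods

In this section and the next, we work in one of two settings:

- **(I)** $\phi$ detects no tube;
- **(II)** $\phi$ detects no free tube, and the graphs under consideration have bounded degree.

To avoid a hierarchy of constants, we use ultraproducts over a fixed nonprincipal ultrafilter on $\mathbb N$. A *limit graph* is an ultraproduct of finite graphs of bounded pathwidth, and also of bounded degree in setting (II). Subgraphs, decompositions and isomorphisms are internal, that is, defined coordinatewise. "Finite" has its ordinary meaning, and boundaries are always finite. Opening a limit graph, or changing edges incident with finitely many vertices without increasing degrees, gives a limit graph.

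We write $G\equiv H$ if this holds in almost all coordinates. This relation is internal, and each class contains a finite graph. Thus (F2) and (1) remain valid.

Two vertices are *near* if their distance is finite, and *far* otherwise. A *local isomorphism* between two finite tuples is an isomorphism between their $r$-neighbourhoods, for some infinite $r$, that maps one tuple to the other.

**Proposition 6.1.** *Let $M$ be a limit graph with boundary $B$. Let $X^1,X^2$ be locally isomorphic tuples in $B$, such that $X^1$, $X^2$ and $B\setminus(X^1\cup X^2)$ are pairwise far. Then exchanging the names of $X^1$ and $X^2$ gives a graph equivalent to $M$.*

The first lemma says that $\phi$ cannot count local modifications modulo 2. A *rewiring* at a vertex set $Z$ moves some edge-ends from vertices of $Z$ to other vertices of $Z$.

**Lemma 6.2.** *Let $(Z_i)_{i\in\mathbb N}$ be disjoint sets of inner vertices of a limit graph $M$, of bounded size, each equipped with an internal rewiring. For finite $J\subseteq\mathbb N$, let $M_J$ result from the rewirings indexed by $J$. Then $M_J\equiv M_{J'}$ for some $J,J'$ with $|J'|=|J|+1$.*

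*Proof.* The claim is trivial if some $Z_i$ is empty. Otherwise, pass to a subsequence with $Z_i=\{z_i^1,\dots,z_i^s\}$. We first arrange these sets along a product of tubes.

Fix a path decomposition with bags of bounded size. Assign each vertex $v$ to the first bag containing it, with index $\pi(v)$. Assign each edge to the first bag containing both its ends. By Ramsey's theorem, we may assume that for all $c,c'$ the comparison between $\pi(z_i^c)$ and $\pi(z_j^{c'})$ is the same for all $i<j$. It is strict, since bags are finite.

Let $D_j$ be the union over $c$ of the intervals with ends $\pi(z_0^c)$ and $\pi(z_j^c)$. These sets increase with $j$, and $\pi(z_i^c)\in D_j$ exactly when $i\le j$. Let $W_j$ be the set of vertices occurring in bags both inside and outside $D_j$. It is contained in $2s$ bags. By the sunflower lemma, we may pass to a subsequence on which $W_j=P\sqcup L_j$, with the $L_j$ disjoint and of equal size.

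The bags and edges indexed by $D_j\setminus D_{j-1}$, together with the boundary $P,L_{j-1},L_j$, form a tube $T_j$ containing $Z_j$. A vertex outside $P$ lies in at most two of these tubes. Discard finitely many initial tubes, so that the remaining ones meet the boundary of $M$ only in $P$, and no remaining $Z_j$ meets $P$. In setting (II) we may also assume that they are free, since only finitely many edges meet $P$. For every $n$, the graph $M$ is a context applied to $T_1\cdots T_n$.

Now replace the tubes by products of consecutive ones, retaining one set $Z$ in each product. Grouping by threes makes that set inner. By Ramsey's theorem, a further grouping makes all tubes equivalent to one idempotent $T$. Infinitely many of them become equivalent to the same tube $U$ when rewired.

Rewire $t$ of these, pairwise nonconsecutive and different from the first. By (1), any sufficiently long initial product becomes equivalent to
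$$(TU)^tT\equiv T\oplus_P t\cdot(TU)^\circ .$$
By (F2), the classes for $t$ and $t+1$ coincide when $t$ is large. ∎

**Lemma 6.3.** *Let $K$ have boundary $X$ and width at most $k$, where $k\ge1$. There are disjoint sets $I_0=\emptyset,I_1,\dots,I_m=\emptyset$ of at most $k$ inner vertices, and edge-disjoint subgraphs $S_1,\dots,S_m$ with union $K$, such that:*

- *$S_j$ and $S_{j+1}$ meet in $X\cup I_j$, and other pairs meet in $X$;*
- *with boundary $\partial_j=X\cup I_{j-1}\cup I_j$, the graph $S_j$ has width at most $k-1$.*

We call the $S_j$ *slices*. In a limit graph, $m$ may be infinite.

*Proof.* Take a path decomposition of $K-X$ with empty first and last bags. Let $I_0$ be the first bag, and let $I_j$ be the first bag after $I_{j-1}$ that is disjoint from it. Let $S_j$ have as vertices $X$ and the bags from $I_{j-1}$ to $I_j$. Assign each edge to one slice containing both its ends. Every bag strictly between $I_{j-1}$ and $I_j$ meets $I_{j-1}$, which gives the bound on width. ∎

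*Proof of Proposition 6.1.* Choose an infinite $r$ such that the $r$-neighbourhoods of $X^1$ and $X^2$ are disjoint copies of one graph $K$ with boundary $X$, and contain no other vertex of $B$. Write $v^1,v^2$ for the copies of $v\in K$. The *rim* is the set of vertices of $K$ at distance exactly $r$ from $X$.

We argue by induction on the width $k$ of $K$, for all $M$ simultaneously. If $k=0$, then $K$ has vertex set $X$ and the exchange is an isomorphism. Suppose $k\ge1$, and slice $K$ by Lemma 6.3.

For a set $F$ of edges of $K$, obtain $M^F$ by replacing $u^1v^1,u^2v^2$ with $u^1v^2,u^2v^1$ for each $uv\in F$. Every $F$ below is covered by finitely many vertices, so $M^F$ is a limit graph. Write $F\sim F'$ if $M^F\equiv_B M^{F'}$, and write $+$ for symmetric difference. Let $\delta A$ be the set of edges with exactly one end in $A$, and put $\delta_jA=\delta A\cap E(S_j)$.

If $A$ avoids the rim, swapping $a^1$ and $a^2$ for all $a\in A$ turns $M^F$ into $M^{F+\delta A}$. So our goal is $\emptyset\sim\delta X$, and we have a first rule.

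**Rule 1.** *If the finite set $A$ avoids $X$ and the rim, then $F\sim F+\delta A$.*

**Rule 2.** *If $A\subseteq\partial_j$ is far from $\partial_j\setminus A$ and from the rim, and $F$ has no edge in $S_j$, then $F\sim F+\delta_jA$.*

To prove Rule 2, open $M^F$ at the two copies of $A$, putting the edge-ends of the two copies of $S_j$ on two new tuples. For a small enough infinite radius, the neighbourhoods of these tuples are disjoint copies of the neighbourhood of $A$ in $S_j$. They contain no other boundary vertex and avoid $\partial_j\setminus A$, so they have width at most $k-1$. By induction, the two tuples can be exchanged. Closing the opening then gives $M^{F+\delta_jA}$.

**Rule 3.** *If $Y\subseteq I_j$ is far from $X$, from $I_j\setminus Y$ and from the rim, and $F$ lies in $S_1\cup\dots\cup S_j$, then $F\sim F+\delta_jY$.*

To prove Rule 3, pad the sequence of slices with edgeless copies of $X$ if necessary. For $i\in\mathbb N$, let $Y_i$ be the set of vertices of $I_{j+i}$ near $Y$, so that $Y_0=Y$. Put $\sigma_i=\delta_{j+i+1}Y_i$, and put $F_J=F+\sum_{i\in J}\sigma_i$ for finite $J$. We have
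$$\sigma_i+\sigma_{i+1}=\delta_{j+i+1}(Y_i\cup Y_{i+1})+\delta Y_{i+1}.$$
If $i\notin J$, Rules 2 and 1 therefore give $F_J\sim F_{J+\{i,i+1\}}$. By symmetry this also holds if $i\in J$. Hence the class of $F_J$ depends only on the parity of $|J|$.

Adding $\sigma_i$ is a rewiring of $M^F$ at $Y_i^1\cup Y_i^2$, and these sets are disjoint. By Lemma 6.2, the two parities give the same class. So $F\sim F+\delta_{j+1}Y$, and Rule 1 turns this into Rule 3.

We now sweep across $K$. Let $d(v)$ be the distance from $v$ to $X$. For each $j$, choose internally a threshold $\theta_j\in[r/4,r/2]$ that differs by at least $r/(20k)$ from $d(v)$ for all $v\in I_{j-1}\cup I_j$. This is possible because there are at most $2k$ such vertices. Define
$$A_j=\{v\in\partial_j: d(v)<\theta_j\},\qquad E_j=\sum_{i\le j}\delta_iX+\delta_j(A_j\cap I_j),$$
with $E_0=\emptyset$. Then $E_m=\delta X$, and
$$E_{j+1}=E_j+\delta_j\big((A_j+A_{j+1})\cap I_j\big)+\delta_{j+1}A_{j+1}+\delta(A_{j+1}\cap I_j),$$
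where the terms involving $I_0$ are empty.

The set $(A_j+A_{j+1})\cap I_j$ consists of the vertices of $I_j$ whose distance to $X$ lies between the two thresholds. Since $r/(20k)$ is infinite, it meets the conditions of Rule 3, and $A_{j+1}$ meets those of Rule 2. So the three terms can be added in turn, by Rules 3, 2 and 1.

Thus $E_j\sim E_{j+1}$ for every $j<m$. The set of $j$ with $E_j\sim\emptyset$ is internal, so internal induction gives $\delta X\sim\emptyset$. ∎

## 7. From exchanges to locality

**Proposition 7.1.** *If $\phi$ detects no tube, it is Hanf-local on every class of bounded pathwidth. If $\phi$ detects no free tube, it is FO-definable on every class of bounded degree and pathwidth.*

A *run* is an internal product of infinitely many tubes, called its *blocks*, all equivalent to one idempotent. A run is equivalent to each of its blocks.

A *presentation* of a limit graph $H$ with boundary $X$ is an opening
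$$H=C[\widehat H],\qquad \widehat H=\rho_1\sqcup\dots\sqcup\rho_a,$$
where $C$ is finite and contains $X$, the number $a$ is finite, and the $\rho_i$ are runs. We say that $H$ has *height* at most $h\in\mathbb N$ if it has a presentation all of whose blocks have height less than $h$. The graphs of height 0 are the finite ones.

**Lemma 7.2.** *Every limit graph has finite height, bounded in terms of its width and the size of its boundary.*

*Proof.* We use induction on the width, the case of width 0 being trivial. The slices of Lemma 6.3 have bounded height by induction. By (F2), the classes of products of consecutive slices lie in a finite semigroup, to which we add a zero for products with mismatched boundaries.

Simon's theorem [Sim90] gives a factorization tree for the sequence of slices, of depth bounded in terms of this semigroup. Each of its internal nodes has either two children, or children that all have the same idempotent value. So each such node is a finite product or a run of its children. A finite product does not increase the maximum height, and a run increases it by at most one. ∎

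A local isomorphism defined at a set $Q$ lets us copy any opening at $Q$ to the other graph, and it induces a local isomorphism between the opened graphs. We use this to assemble $H$ from copies of a graph that resembles it around finitely many vertices.

**Lemma 7.3.** *For every limit graph $H$ with boundary $X$, there are a finite vertex set $Q\supseteq X$ and $n\in\mathbb N$ with the following property.*

*Let $G$ be a limit graph with boundary $B\supseteq X$. Suppose that a local isomorphism maps $Q$ into $G$, fixes $X$, and sends $Q$ far from $B\setminus X$. Then, for some limit graph $J$,*
$$G\sqcup G^{(1)}\sqcup\dots\sqcup G^{(n)}\equiv H\sqcup J .$$
*Here the $G^{(i)}$ are copies of $G$, each with its own boundary. On the right, all boundary vertices outside $X$ lie in $J$.*

*Proof.* We use induction on the height. Take a presentation $H=C[\widehat H]$ that witnesses it, and choose a block $T_i$ in each run $\rho_i$. Induction provides $Q_i$ and $n_i$ for $T_i$. Put $Q=V(C)\cup\bigcup_iQ_i$ and $n=\sum_i(n_i+1)$.

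For each $i$, open $H$ at the boundary of $T_i$ so as to detach $T_i$. Copy this opening to $G$, obtaining $G_i$. The induced local isomorphism sends $Q_i$ far from all boundary vertices of $G_i$ except those of $T_i$. By induction, $n_i+1$ copies of $G_i$ are equivalent to some $T_i\sqcup J_i$, and hence to $\rho_i\sqcup J_i$. Closing all these openings gives
$$G^{(1)}\sqcup\dots\sqcup G^{(n)}\equiv C'[\widehat H]$$
for some context $C'$ that contains the boundary of the left-hand side.

Next, copy the opening $H=C[\widehat H]$ to the remaining graph $G$, so that $G=C[G']$. The boundary of $\widehat H$ is locally isomorphic to the corresponding tuple in $G'$, which is far from $B\setminus X$. Proposition 6.1, applied to $G'\sqcup\widehat H$, yields
$$C[G']\sqcup C'[\widehat H]\equiv C[\widehat H]\sqcup C'[G'].$$
The right-hand side is $H\sqcup J$ with $J=C'[G']$. ∎

*Proof of Proposition 7.1.* Suppose the conclusion fails. Then there are sequences of models and countermodels in the class that are indistinguishable at larger and larger Hanf radius, in setting (I), or FO quantifier rank, in setting (II). Let $G$ and $H$ be their ultraproducts. For every finite $r$, each isomorphism type of $r$-ball occurs equally often in $G$ and $H$. The only exception is that, in setting (II), the two counts may be different and both infinite.

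*Extending local isomorphisms.* Let $f$ be a local isomorphism from $\bar a$ in $G$ to $\bar b$ in $H$, and let $c\in G$. We claim that $f$ can be extended to $\bar a c$, possibly with a smaller infinite radius.

If $c$ is near $\bar a$, use $f(c)$. Otherwise fix a finite $r$, and consider the vertices with the same $r$-ball as $c$. By $f$, equally many of them lie within distance $2r+1$ of $\bar a$ and of $\bar b$. In setting (II) this number is finite. As $G$ has a further such vertex, namely $c$, so does $H$. By overspill this holds for some infinite $r$, which we may take smaller than the radius of $f$ and with $c$ at distance more than $2r+1$ from $\bar a$. This proves the claim. It holds symmetrically for $c\in H$.

Take presentations $G=C_G[\widehat G]$ and $H=C_H[\widehat H]$. Starting from the empty tuple, obtain a local isomorphism $f$ between finite sets containing $V(C_G)$ and $V(C_H)$ respectively. Identify these two sets through $f$, and call the result $B$.

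*Absorbing rings.* Each run $\rho$ of $\widehat G$ has infinitely many blocks. So one block $T$ has no inner vertex in $B$, and in setting (II) we can choose it free. By (1),
$$T\equiv TTT\equiv T\oplus_P(TT)^\circ\equiv T\oplus_P\rho^\circ .$$
Let $D$ be the context that closes each run in a fresh copy of $\widehat G$ into a ring, and attaches its tuple $P$ to the corresponding vertices of $B$. It follows that, for every $n\in\mathbb N$,
$$G\equiv_B G\oplus_B n\cdot D[\widehat G]. \tag{2}$$

*Extracting $H$.* Add $B\setminus V(C_G)$ to the boundary of $\widehat G$. Copy the opening $G=C_G[\widehat G]$ through $f$, so that $H=C_G[H']$, where $H'$ has the same boundary as $\widehat G$. Lemma 7.3 provides a finite set and a number $n$ for $H'$. We can extend $f^{-1}$ to cover this set, so the lemma gives
$$\widehat G\sqcup\widehat G^{(1)}\sqcup\dots\sqcup\widehat G^{(n)}\equiv H'\sqcup J .$$
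Apply $C_G$ to the first copy of the boundary and $D$ to the others. By (2), we get $G\equiv_B H\oplus_B J_1$ for some $J_1$. Symmetrically, $H\equiv_B G\oplus_B J_2$ for some $J_2$.

*Eliminating the remainders.* Iterating these two equivalences gives $G\equiv_B G\oplus_B t\cdot J_1\oplus_B t\cdot J_2$ for every $t$. For large $t$, (F2) yields
$$H\equiv_B G\oplus_B t\cdot J_1\oplus_B(t+1)\cdot J_2\equiv_B G .$$
This is a contradiction, since $\phi$ distinguishes the two graphs in every coordinate. ∎

## 8. Limits of the dichotomy

The first example shows that pathwidth cannot be replaced by treewidth or cliquewidth in Theorems B and C, unless $\mathrm{PSPACE}=\Pi_2^P$. It also shows that the correspondence of Theorem A, between complexity and first-order conditions with size tests, does not extend to $\Pi_2^P$.

**Proposition 8.1.** *There is an MSO sentence $\psi$ that is not Hanf-local on binary trees, and such that Succinct-$\psi$ is in $\Pi_2^P$.*

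*Proof.* Let $\psi$ say that all in-degrees are at most 1, all out-degrees are 0 or 2, and some vertex set contains all sinks and exactly one end of each edge. On full binary trees directed away from the root, it says that all leaf depths have the same parity.

Complete binary trees satisfy $\psi$. In one of height $2h$, exchange two disjoint subtrees rooted at depths $h$ and $h+1$ in different halves. The result is a countermodel. If $h$ is large compared with $r$, the type of every $r$-ball is unchanged. So $\psi$ is not Hanf-local.

The degree conditions are in $\Pi_2^P$. Assume they hold in a graph with $N$ vertices, and put $\ell=\lfloor\log_2N\rfloor$. Distinct walks of equal length from one vertex have distinct ends, so every vertex reaches a sink within $\ell$ steps.

If the required set exists, no vertex has two walks to sinks whose lengths are at most $\ell+1$ and of opposite parities. Conversely, under this condition, the vertices with such a walk of even length form a suitable set. The condition is in $\Pi_2^P$: for all pairs of walks of length at most $\ell+1$ with a common start and opposite parities, one of the two ends has an out-neighbour. ∎

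The second example shows that the degree bound cannot be removed from Theorem C, unless PSPACE equals the counting hierarchy.

**Proposition 8.2.** *There is an MSO sentence $\chi$ that is not FO-definable on some class of bounded pathwidth, and such that Succinct-$\chi$ is in the counting hierarchy.*

*Proof.* Call vertices with a loop *hubs*, and the others *beads*. A hub is *red* if it has an outgoing edge to a bead, and *blue* otherwise. Apart from this we ignore directions. A graph is *well formed* if the following FO conditions hold:

- each hub is adjacent to at most two other hubs, and exactly one adjacent pair of hubs has different colours;
- each bead is adjacent to exactly one hub, and to one or two beads;
- adjacent beads have equal or adjacent hubs;
- each hub has exactly one bead that is adjacent to only one bead.

In the graph induced on the hubs, the component containing both colours is then a path. Let $\chi$ say that the graph is well formed and that the red part of this path has even size. This is expressible in MSO.

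By the handshake lemma applied to its beads, every component of the hub graph has even size. So a well-formed graph satisfies $\chi$ exactly when its total number of red hubs is even. This places Succinct-$\chi$ in the counting hierarchy.

Now take a path of hubs $h_1,\dots,h_{4n}$, of which the first $a$ are red. For each consecutive pair of hubs, add $n$ cycles of $2n$ beads, with $n$ consecutive beads on each hub. For each pair $h_{2i-1},h_{2i}$, also add a path of $2n$ beads, split in the same way. Make all edges symmetric, except those from beads to blue hubs. These graphs are well formed and have bounded pathwidth. They satisfy $\chi$ for $a=2n$, but not for $a=2n+1$.

The two ultraproducts are isomorphic, by an external isomorphism. In both, the hubs form a red ray, a blue ray, one two-way infinite path that changes colour once, and continuum many two-way infinite paths of each colour. The beads form one ray on each hub, continuum many two-way infinite paths on each hub, and continuum many that pass once between each pair of adjacent hubs. By Łoś's theorem, no FO sentence separates the two families. ∎

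## 9. Discussion and future work

On bounded cliquewidth, Theorem 3.1 settles membership in every level of the Boolean hierarchy. We do not classify the problems above that hierarchy. Proposition 8.1 shows that such a classification needs a logic richer than FO, for instance one that quantifies over paths of logarithmic length.

On bounded pathwidth, Theorem B is a sufficient condition for PSPACE-hardness, and we have not proved a matching upper bound for unbounded degree. If $\phi$ detects no tube, is Succinct-$\phi$ in the counting hierarchy on every class of bounded pathwidth? A positive answer would give a dichotomy without any restriction on degrees. By Proposition 8.2, first-order definability cannot be expected to describe its easy side.
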